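# Small-gain criteria for positive semigroups on arbitrary ordered Banach spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glück and Mironchenko characterized the property $s(A)<0$ of a resolvent positive operator by small-gain conditions, provided that the cone is normal and generating. We give a characterization for every closed cone: $s(A)<0$ if and only if a small-gain condition holds and the *order-singular* part of the spectrum has negative spectral bound. This part is empty for normal and generating cones and for operators of positive order on Sobolev spaces. For total cones it lies in the essential spectrum. On a Hilbert space, the small-gain conditions alone suffice for all $A$ exactly when the cone is normal and generating.

We also characterize uniform exponential stability, again for every cone, using small-gain conditions of higher order. On a non-atomic variable exponent space $L^{p(\cdot)}$ with bounded exponent, the first order condition suffices if and only if $p$ takes finitely many values.

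## 1. Introduction

In finite dimensions, the generator $A$ of a positive semigroup has negative spectral bound if and only if no non-zero positive vector satisfies $Ax\ge0$ [17]. After treating discrete time in [10], Glück and Mironchenko found an infinite-dimensional form of this criterion. Their main result [11, Theorem 3.1] concerns resolvent positive operators, in the sense of Arendt [1], on a space with normal and generating cone. It states that $s(A)<0$ is equivalent to the existence of $\eta>0$ with

$$\operatorname{dist}(Ax,X^+)\ge\eta\|x\|\qquad\text{for all }0\le x\in D(A),\tag{1.1}$$

and to four related conditions. For cones that are merely total, they obtain a second criterion when the essential spectral bound is negative [11, Corollary 5.4].

These results miss some natural situations. The cone of a Sobolev space of positive order is not normal, that of a Sobolev space of negative order is not generating, and on unbounded domains the essential spectrum often determines $s(A)$. Some obstruction is to be expected for such cones, since Perron–Frobenius theory can fail for them [6]. We identify this obstruction.

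### Spectral and exponential stability

The criteria of [11] yield uniform exponential stability when $s(A)$ equals the growth bound $\omega(A)$. For positive semigroups, equality is known on spaces of continuous functions [5], on $L^p$-spaces [19, 20], and under an order boundedness assumption on the orbits [11, Theorem 3.5]. Weis' $L^p$-theorem has been extended to eventually positive semigroups by Vogt [18] and Arnold [4], and to non-commutative $L^p$-spaces by Coine, Laforge and Ricard [8]. Equality fails on general Banach lattices [2, Example 5.1.11].

### Contributions

Section 2 introduces the order-singular spectrum. Our main result, Theorem 3.1, characterizes $s(A)<0$ with no assumption on the cone. It contains [11, Theorem 3.1] and leads to an extension of [11, Corollary 5.4]. Even for Banach lattices it adds a weaker, non-uniform sufficient condition. Theorem 3.7 shows that the order-singular spectrum is indispensable on every ordered Hilbert space not covered by [11, Theorem 3.1].

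Section 4 characterizes $\omega(A)<0$ on every ordered Banach space. Section 5 extends Weis' theorem to finite products of $L^p$-spaces with different exponents and proves a converse among variable exponent spaces.

The converse results in Theorems 3.7 and 5.1 concern the stated classes of spaces. We do not classify all ordered Banach spaces with the respective properties.

### Notation and terminology

Spaces are real and non-zero, and spectral notions refer to the complexification $X_{\mathbb C}$. We write $R(\lambda,A)=(\lambda-A)^{-1}$, $D(A)^+=D(A)\cap X^+$ and $\sup\emptyset=-\infty$. The domain $D(A)$ carries the graph norm and need not be dense. The essential spectrum $\sigma_{\rm ess}(A)$ consists of all $\lambda$ for which $\lambda-A\colon D(A)\to X$ is not Fredholm.

## 2. Ordered Banach spaces and the order-singular spectrum

### 2.1. The order norm

An *ordered Banach space* is a Banach space $X$ with a closed convex cone $X^+$ such that $X^+\cap-X^+=\{0\}$. The cone is *generating* if $X^+-X^+=X$, *total* if $X^+-X^+$ is dense, and *normal* if order intervals are bounded. Let $(X')^+$ be the set of positive functionals, and let $B_+$ and $B_+'$ be the positive parts of the closed unit balls of $X$ and $X'$.

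We abbreviate $d(x)=\operatorname{dist}(x,X^+)$; this is a half-norm of the kind used in [3]. It is sublinear and decreasing, and $d(Px)\le\|P\|d(x)$ for positive operators $P$. By the Hahn–Banach theorem, $d(x)=\sup_{x'\in B'_+}-\langle x',x\rangle$. For $x\in X_{\mathbb C}$ and $x'\in X_{\mathbb C}'$ put

$$\|x\|_+=\sup_{z'\in B_+'}|\langle z',x\rangle|,\qquad \|x'\|_+=\sup_{z\in B_+}|\langle x',z\rangle|.$$

For real $x$ we have $\|x\|_+=\max\{d(x),d(-x)\}\le\|x\|$. Hence $\|\cdot\|_+$ is a norm on $X_{\mathbb C}$, and

$$\|x\|_+=d(-x)\qquad\text{for }x\ge0.\tag{2.1}$$

Let $\mathcal J_0$ be the space of bounded operators on $X$ that have range in $X^+-X^+$ and map order intervals to bounded sets. Let $\mathcal J$ be its closure in the operator norm.

**Lemma 2.1.** *Let $S$ be a bounded operator on $X$.*

(a) *If $S$ maps order intervals to bounded sets, then $\|Sx\|\le C\|x\|_+$ for some $C$ and all $x$. In particular, $\|\cdot\|_+$ is an equivalent norm if the cone is normal.*

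(b) *If $SX\subseteq X^+-X^+$, then $\|S'x'\|\le C\|x'\|_+$ for some $C$ and all $x'$.*

(c) *Let $S\in\mathcal J$. If $(x_n)$ is bounded and $\|x_n\|_+\to0$, then $Sx_n\to0$. The same holds for $S'$ and sequences in $X'_{\mathbb C}$.*

*Proof.* It suffices to consider real vectors and functionals.

(a) There is $C_0$ such that $\|Sa\|\le C_0\|y\|$ whenever $0\le a\le y$. Otherwise we could find $0\le a_n\le y_n$ with $\|y_n\|\le2^{-n}$ and $\|Sa_n\|\ge n$, although all $a_n$ lie in $[0,\sum_k y_k]$. If $\|x\|_+<1$, choose $a,b\ge0$ with $\|x-a\|<1$ and $\|x+b\|<1$. Then $0\le a\le a+b$ and $\|a+b\|<2$, so $\|Sx\|\le2C_0+\|S\|$.

(b) The space $X^+-X^+$ is complete for the norm $\inf\{\|u\|+\|v\|:x=u-v,\ u,v\ge0\}$. By the closed graph theorem, we can write $Sx=u-v$ with $u,v\ge0$ and $\|u\|+\|v\|\le C\|x\|$. Thus $|\langle x',Sx\rangle|\le C\|x'\|_+\|x\|$.

(c) This follows from (a) and (b) by approximation. ∎

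### 2.2. Resolvent positive operators

A closed operator $A$ is *resolvent positive* if $R(\lambda,A)$ exists and is positive for all large real $\lambda$. Then $s_{\mathbb R}(A):=\sup(\sigma(A)\cap\mathbb R)<\infty$. We use the following fact, which holds for every cone [11, Proposition 2.1(a)]:

$$R(\lambda,A)\ge R(\mu,A)\ge0\qquad\text{for }s_{\mathbb R}(A)<\lambda<\mu.\tag{2.2}$$

### 2.3. The order-singular spectrum

**Definition 2.2.** Let $A$ be closed. A number $\lambda\in\mathbb C$ is *order-singular* for $A$ if at least one of the following holds.

- (S1) There are unit vectors $x_n\in D(A)_{\mathbb C}$ with $(\lambda-A)x_n\to0$ and $\|x_n\|_+\to0$.
- (S2) There are unit vectors $x_n'\in X'_{\mathbb C}$ with $x_n'\circ(\lambda-A)\to0$ in $D(A)_{\mathbb C}'$ and $\|x_n'\|_+\to0$.

These numbers form a subset $\sigma_{\rm sing}(A)$ of $\sigma(A)$. We put $s_{\rm sing}(A)=\sup\operatorname{Re}\sigma_{\rm sing}(A)$.

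The failure of (S1) is the a priori estimate $\|x\|\le C(\|(\lambda-A)x\|+\|x\|_+)$. It resembles the Doeblin–Fortet inequalities in [12], but no compactness is involved.

**Proposition 2.3.** *Let $A$ be closed.*

(a) *If $R(\mu,A)^m\in\mathcal J$ for a real $\mu\in\rho(A)$ and an integer $m\ge0$, then $\sigma_{\rm sing}(A)=\emptyset$. This set is also empty whenever the cone is normal and generating.*

(b) *If the cone is total, then $\sigma_{\rm sing}(A)\subseteq\sigma_{\rm ess}(A)$.*

(c) *If $P\in\mathcal J$, then $\sigma_{\rm sing}(A+P)=\sigma_{\rm sing}(A)$.*

*Proof.* (a) Write $R=R(\mu,A)$, so that $R(\lambda-A)$ and $(\lambda-A)R$ both act as $1-(\mu-\lambda)R$. A sequence as in (S1) therefore satisfies $x_n-(\mu-\lambda)^mR^mx_n\to0$. Lemma 2.1(c) gives $x_n\to0$, a contradiction. The same argument with $R'$ excludes (S2). For a normal and generating cone, apply Lemma 2.1(c) to $S=\mathrm{id}$.

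(b) If $F$ is Fredholm, every bounded sequence with $Fx_n\to0$ has a convergent subsequence. Apply this to $\lambda-A\colon D(A)\to X$ and to its adjoint. Condition (S1) would yield a unit vector with $\|x\|_+=0$. Condition (S2) would yield a unit functional vanishing on $X^+$. Both are impossible.

(c) This is immediate from Lemma 2.1(c). ∎

**Examples 2.4.** Let $X=H^{\alpha,p}(\mathbb R^d)$, with $\alpha\in\mathbb R$ and $1<p<\infty$, be ordered by the positive distributions. The cone is not normal for $\alpha>0$ and not generating for $\alpha<0$.

The heat operators $e^{\delta\Delta}$, $\delta>0$, belong to $\mathcal J_0$. To see this, take an integer $k\ge|\alpha|/2$. The operator $(1-\Delta)^{-k}$ is a positive isomorphism $L^p\to H^{2k,p}$ and $H^{-2k,p}\to L^p$. Hence $H^{2k,p}\subseteq X^+-X^+$, and order intervals of $X$ are bounded in $H^{-2k,p}$. Finally, $e^{\delta\Delta}$ maps $H^{-2k,p}$ boundedly into $H^{2k,p}$.

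(a) Let $A$ be any resolvent positive operator with $D(A)\subseteq H^{\alpha+\varepsilon,p}$ for some $\varepsilon>0$. For large $\mu$, the operators $e^{\delta\Delta}R(\mu,A)$ lie in $\mathcal J_0$ and converge in norm to $R(\mu,A)$ as $\delta\downarrow0$. Thus $\sigma_{\rm sing}(A)=\emptyset$.

(b) Let $Au=Vu+g*u$ with real $V\in C_b^\infty$ and $0\le g\in L^1$. Since $e^{\delta\Delta}g\to g$ in $L^1$, convolution with $g$ belongs to $\mathcal J$. Proposition 2.3(c) gives $s_{\rm sing}(A)\le\sup V$. In contrast, for constant $V$ the spectral bound $V+\int g$ lies in the essential spectrum.

## 3. Spectral stability on arbitrary cones

### 3.1. The characterization

The names of conditions (i)–(vi) below are taken from [11].

**Theorem 3.1.** *Let $(X,X^+)$ be any ordered Banach space and let $A$ be resolvent positive. Consider the following assertions.*

(i) *Spectral stability:* $s(A)<0$.

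(ii) *Positive resolvent at $0$:* $0\in\rho(A)$ and $R(0,A)\ge0$.

(iii) *Monotone bounded invertibility:* there is $c>0$ such that $\|x\|_+\le c\|y\|$ whenever $x\in D(A)^+$, $y\in X^+$ and $-Ax\le y$.

(iv) *Uniform small-gain condition:* there is $\eta>0$ such that $\operatorname{dist}(Ax,X^+)\ge\eta\|x\|_+$ for all $x\in D(A)^+$.

(v) *Robust small-gain condition:* there is $\varepsilon>0$ such that $(A+P)x\not\ge0$ for all non-zero $x\in D(A)^+$ and all positive $P$ with $\|P\|\le\varepsilon$.

(vi) *Rank-1 robust small-gain condition:* (v) holds with $P$ restricted to operators of rank $1$.

(vii) *Individual rank-1 condition:* for all non-zero $z\in X^+$ and $z'\in(X')^+$ there is $\varepsilon>0$ such that $Ax+\varepsilon\langle z',x\rangle z\not\ge0$ for all non-zero $x\in D(A)^+$.

*Then* (i) *implies* (ii)–(vii). *Moreover,* (i) *holds if and only if $s_{\rm sing}(A)<0$ and at least one of* (ii)–(vii) *holds.*

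For normal and generating cones, $s_{\rm sing}(A)=-\infty$ and $\|\cdot\|_+$ is an equivalent norm, so we recover [11, Theorem 3.1]. All seven assertions are also equivalent in Example 2.4(a), and in Example 2.4(b) if $\sup V<0$.

On non-normal cones one cannot keep $\|x\|$ in place of $\|x\|_+$. Indeed, for $A=-\mathrm{id}$, condition (1.1) is equivalent to normality.

The proof needs two lemmas. The first says that positive vectors and functionals detect every singularity of the resolvent that is not order-singular.

**Lemma 3.2.** *Let $A$ be closed, and let $\lambda_n\in\rho(A)$ converge to $\lambda_0\in\sigma(A)$. If $\sup_n|\langle z',R(\lambda_n,A)z\rangle|<\infty$ for all $z\in X^+$ and $z'\in(X')^+$, then $\lambda_0\in\sigma_{\rm sing}(A)$.*

*Proof.* The uniform boundedness principle holds on a closed convex cone $W$ in the following form. Suppose that a family of continuous seminorms is pointwise bounded on $W$. By Baire's theorem it is bounded on the intersection of $W$ with a ball centred at some $w_0\in W$. Writing $w=(w_0+w)-w_0$ shows that it is bounded on the unit vectors of $W$.

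Put $R_n=R(\lambda_n,A)$. Applying this principle first on $(X')^+$ and then on $X^+$, we obtain $C$ with $\|R_nz\|_+\le C$ for all $n$ and all $z\in B_+$.

Suppose first that $\|R_nz\|$ is unbounded for $n\in\mathbb N$ and $z\in B_+$. After passing to a subsequence, there are $z_n\in B_+$ with $\beta_n=\|R_nz_n\|\to\infty$. The unit vectors $x_n=R_nz_n/\beta_n$ satisfy $\|x_n\|_+\le C/\beta_n$ and

$$(\lambda_0-A)x_n=z_n/\beta_n+(\lambda_0-\lambda_n)x_n\to0.$$

Thus (S1) holds.

Otherwise, $\|R_nz\|\le C_1$ for all $n$ and all $z\in B_+$. Since $\|R_n\|\to\infty$, there are unit functionals $y_n'$ with $\beta_n=\|R_n'y_n'\|\to\infty$. Put $x_n'=R_n'y_n'/\beta_n$. Then $\|x_n'\|_+\le C_1/\beta_n$, and on $D(A)$ we have

$$x_n'\circ(\lambda_0-A)=y_n'/\beta_n+(\lambda_0-\lambda_n)x_n'\to0.$$

Thus (S2) holds. ∎

The second lemma is a variant of the classical power series argument in Perron–Frobenius theory; compare [16, pp. 311–312].

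**Lemma 3.3.** *Let $A$ be resolvent positive and let $s_{\mathbb R}(A)<b<s(A)$. Then there are $\lambda_0\in\sigma(A)$ with $\operatorname{Re}\lambda_0>b$ and $\lambda_n\in\rho(A)$ with $\lambda_n\to\lambda_0$ such that*

$$|\langle z',R(\lambda_n,A)z\rangle|\le\langle z',R(b,A)z\rangle\qquad(z\in X^+,\ z'\in(X')^+,\ n\in\mathbb N).$$

*Proof.* For a large real $\mu$, the open disc with centre $\mu$ and radius $\mu-b$ meets $\sigma(A)$. Let $\lambda_0$ be a spectral value nearest to $\mu$. Then $|\mu-\lambda_0|<\mu-b$, so $\operatorname{Re}\lambda_0>b$. With $R=R(\mu,A)$, the resolvent identity and (2.2) give

$$\sum_{k=0}^{N-1}(\mu-b)^kR^{k+1}=R(b,A)-(\mu-b)^NR^NR(b,A)\le R(b,A).$$

For $|\mu-\lambda|<|\mu-\lambda_0|$ we have $R(\lambda,A)=\sum_k(\mu-\lambda)^kR^{k+1}$. Therefore

$$|\langle z',R(\lambda,A)z\rangle|\le\sum_{k}(\mu-b)^k\langle z',R^{k+1}z\rangle\le\langle z',R(b,A)z\rangle.$$

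Let $\lambda_n$ approach $\lambda_0$ along the segment from $\mu$. ∎

Together, the lemmas give a Perron–Frobenius theorem. The conclusion $s(A)\in\sigma(A)$ was known for normal and generating cones [2, Proposition 3.11.2], and for total cones when the essential spectral bound is less than $s(A)$ [15], [11, Theorem 5.2]. By Proposition 2.3, both cases are included.

**Theorem 3.4.** *Let $A$ be resolvent positive with $s_{\rm sing}(A)<s(A)$. Then $s(A)$ is finite and belongs to $\sigma(A)$. Moreover, there are $z\in X^+$ and $z'\in(X')^+$ such that $\langle z',R(\lambda,A)z\rangle\to\infty$ as $\lambda\downarrow s(A)$.*

*Proof.* If $s_{\mathbb R}(A)<s(A)$, choose $b$ strictly between $\max\{s_{\mathbb R}(A),s_{\rm sing}(A)\}$ and $s(A)$. Lemmas 3.3 and 3.2 produce an order-singular value with real part greater than $b$, which is impossible.

Hence $s(A)=s_{\mathbb R}(A)$. This number is finite and is a spectral value, but it is not order-singular. Apply Lemma 3.2 with $\lambda_n=s(A)+1/n$ and use the monotonicity in (2.2). ∎

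*Proof of Theorem 3.1.* "(i) ⇒ (ii)" This follows from (2.2).

"(ii) ⇒ (iv)" For $x\in D(A)^+$ we have $-x=R(0,A)Ax$. By (2.1), $\|x\|_+\le\|R(0,A)\|\,d(Ax)$.

"(iv) ⇒ (iii)" If $-Ax\le y$, then $d(Ax)\le\|y\|$.

"(iv) ⇒ (v)" Let $0\ne x\in D(A)^+$, $P\ge0$ and $(A+P)x\ge0$. Then

$$\eta\|x\|_+\le d(Ax)\le d(-Px)\le\|P\|\,\|x\|_+,$$

so $\|P\|\ge\eta$.

"(v) ⇒ (vi) ⇒ (vii)" These implications are clear.

"(iii) ⇒ (vii)" If $x\in D(A)^+$ and $Ax+\varepsilon\langle z',x\rangle z\ge0$, then $\|x\|_+\le c\varepsilon\|z'\|\|z\|\|x\|_+$. For small $\varepsilon$ this forces $x=0$.

Since $s_{\rm sing}(A)\le s(A)$, it remains to show that (vii) and $s_{\rm sing}(A)<0$ imply (i). Suppose that $s(A)\ge0$, and take $z,z'$ from Theorem 3.4. Given any $\varepsilon>0$, choose $\lambda>s(A)$ such that $x=R(\lambda,A)z$ satisfies $\varepsilon\langle z',x\rangle\ge1$. Then $0\ne x\in D(A)^+$ and

$$Ax+\varepsilon\langle z',x\rangle z=\lambda x+(\varepsilon\langle z',x\rangle-1)z\ge0.$$

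This contradicts (vii). ∎

### 3.2. Consequences

Part (a) of the next result is a formula of Collatz–Wielandt type that needs no compactness. Part (b) extends [11, Corollary 5.4].

**Corollary 3.5.** *Let $A$ be resolvent positive.*

(a) *Let $\Lambda$ be the set of real $\lambda$ for which there are $x_n\in D(A)^+$ with $\|x_n\|_+=1$ and $\operatorname{dist}(Ax_n-\lambda x_n,X^+)\to0$. Then*

$$s(A)=\max\{s_{\rm sing}(A),\sup\Lambda\}.$$

(b) *Assume that $s_{\rm sing}(A)<0$ and $\sigma_{\rm ess}(A)\cap[0,\infty)=\emptyset$. Then $s(A)<0$ if and only if $Ax\not\ge0$ for all non-zero $x\in D(A)^+$.*

*Proof.* (a) We have $\lambda\in\Lambda$ exactly when (iv) fails for $A-\lambda$. By Theorem 3.1, no $\lambda>s(A)$ lies in $\Lambda$, while $s(A)\in\Lambda$ if $s_{\rm sing}(A)<s(A)$.

(b) Necessity follows from (iv). If $s:=s(A)\ge0$, take $z$ from Theorem 3.4 and normalize the vectors $R(s+1/n,A)z$. This gives positive unit vectors $x_n$ with $(s-A)x_n\to0$. Since $s-A$ is Fredholm, a subsequence converges to a positive unit vector $x$ with $Ax=sx\ge0$. ∎

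The original condition (1.1) remains sufficient when normality is simply dropped.

**Proposition 3.6.** *Let the cone be generating and let $A$ be resolvent positive. If* (1.1) *holds, then $s(A)<0$.*

*Proof.* By (1.1), we have $\eta\|x\|\le\|y\|$ whenever $x\in D(A)^+$ and $-Ax\le y$. In particular, $\eta\|R(\lambda,A)z\|\le\|z\|$ for $z\ge0$ and $\lambda>\max\{0,s_{\mathbb R}(A)\}$. As the cone is generating, these resolvents are uniformly bounded. Hence $s_{\mathbb R}(A)<0$.

Suppose that $s_{\mathbb R}(A)<b<s(A)$, and take $\lambda_n\to\lambda_0$ from Lemma 3.3. Fix $z\ge0$, put $u=R(b,A)z$, and let $w_n$ be the real or the imaginary part of $R(\lambda_n,A)z$. By the lemma, the real and imaginary parts of $\zeta R(\lambda_n,A)z$ lie in $[-|\zeta|u,|\zeta|u]$ for every $\zeta\in\mathbb C$. Therefore

$$u+w_n\ge0,\qquad -A(u+w_n)\le2z+(|b|+|\lambda_n|)u.$$

So $(w_n)$ is bounded. As the cone is generating, $(R(\lambda_n,A))$ is bounded, which contradicts $\lambda_0\in\sigma(A)$. Thus $s(A)=s_{\mathbb R}(A)<0$. ∎

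### 3.3. Sharpness on Hilbert spaces

One might hope to omit $s_{\rm sing}(A)<0$ for some further class of cones. On Hilbert spaces there is no such class.

**Theorem 3.7.** *Let $(H,H^+)$ be an ordered Hilbert space whose cone is not normal or not generating. Then there is a bounded generator $A$ of a positive semigroup which satisfies* (iii)–(vii) *of Theorem 3.1, although $s(A)\ge\frac12$.*

The proof produces a failure of monotonicity of the spectral radius, a property studied for general cones in [7].

*Proof.* It suffices to find bounded operators with

$$0\le T\le S,\qquad\|S\|\le\tfrac14,\qquad1\in\sigma(T).\tag{3.1}$$

Indeed, $A=T-\frac12$ then generates a positive semigroup and has $s(A)\ge\frac12$. For $x\ge0$,

$$\tfrac12d(-x)\le d(Ax)+d(-Tx)\le d(Ax)+d(-Sx)\le d(Ax)+\tfrac14d(-x).$$

This is (iv), which implies (iii) and (v)–(vii) as shown above.

*Case 1: the cone is not normal.* Identify $H'$ with $H$. The span of $(H')^+$ is dense, because $H^+\cap-H^+=\{0\}$. There are pairs $0\le w\le y$ with $\|w\|=1$ and $\|y\|$ arbitrarily small. Testing against $(H')^+$ shows that $w\to0$ weakly as $\|y\|\to0$.

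Start with a unit vector $e_1$. Given orthonormal vectors $e_1,\dots,e_n$, choose $a_n,b_n\in(H')^+$ with $\|a_n-b_n-e_n\|\le2^{-n}$. Next choose a pair $0\le w_n\le y_n$ as above and a unit vector $e_{n+1}\perp e_1,\dots,e_n$ such that

$$\|y_n\|\,\|a_n+b_n\|\le2^{-n-3},\qquad\|w_n-e_{n+1}\|\le2^{-n}.$$

This is possible by the weak convergence just noted. Define

$$Tx=\sum_{n\ge1}\big[(a_n|x)(y_n+w_n)+(b_n|x)(y_n-w_n)\big],\qquad Sx=2\sum_{n\ge1}(a_n+b_n|x)\,y_n.$$

The $n$-th summand of $T$ differs from $x\mapsto(e_n|x)e_{n+1}$ by a finite rank operator of norm $O(2^{-n})$. Hence $T$ is a well-defined compact perturbation of the shift $x\mapsto\sum_n(e_n|x)e_{n+1}$. The essential spectrum of this shift contains $1$, so $1\in\sigma(T)$. The other assertions in (3.1) follow from $0\le y_n\pm w_n\le2y_n$.

*Case 2: the cone is total but not generating.* Then $(H')^+$ is a cone that is not normal [13, Theorem 4.6]. Apply Case 1 to it and take adjoints.

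*Case 3: the cone is not total.* Let $T$ be the orthogonal projection onto $(H^+)^\perp$, and let $S=0$. ∎

## 4. Uniform exponential stability

For a bounded operator $S$, put $r_{\rm sing}(S)=\sup\{|\lambda|:\lambda\in\sigma_{\rm sing}(S)\}$. The *small-gain condition of order $n$* with constant $\eta>0$ is

$$\operatorname{dist}\Big(x-\big(1-\tfrac1nA\big)^nx,\;X^+\Big)\ge\eta\|x\|_+\qquad\text{for all }0\le x\in D(A^n).\tag{4.1}$$

For $n=1$ this is condition (iv) of Theorem 3.1.

**Theorem 4.1.** *Let $A$ generate a positive $C_0$-semigroup on any ordered Banach space. The following assertions are equivalent.*

(i) *Uniform exponential stability:* $\omega(A)<0$.

(ii) *Small gain of all orders:* $r_{\rm sing}(e^A)<1$, and (4.1) holds for all $n\in\mathbb N$ with a common $\eta$.

(iii) *Small gain of infinitely many orders:* $r_{\rm sing}(e^A)<1$, and (4.1) holds for infinitely many $n$ with a common $\eta$.

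For normal and generating cones, the condition on $r_{\rm sing}$ is automatic and $\|x\|_+$ may be replaced by $\|x\|$. The idea is to express the discrete-time criterion of [10] for $e^A$ in terms of the generator.

*Proof.* For $n>\omega(A)$, put $S_n=(nR(n,A))^n\ge0$.

"(i) ⇒ (ii)" Clearly $r_{\rm sing}(e^A)\le r(e^A)<1$. If $\|e^{tA}\|\le Me^{-\delta t}$ with $\delta>0$, the Hille–Yosida estimates give

$$\|S_n^k\|\le M(1+\delta/n)^{-nk}\le M(1+\delta)^{-k}.$$

Thus $Q_n=\sum_{k\ge1}S_n^k$ is positive and has norm at most $M/\delta$. Since $Q_n\big(x-(1-\frac1nA)^nx\big)=-x$, we obtain (4.1) with $\eta=\delta/M$.

"(ii) ⇒ (iii)" This is clear.

"(iii) ⇒ (i)" Let $z\ge0$, $N\in\mathbb N$ and $x=\sum_{k=1}^NS_n^kz$. Then $0\le x\in D(A^n)$ and

$$x-\big(1-\tfrac1nA\big)^nx=S_n^Nz-z\ge-z.$$

Hence $\|x\|_+\le\|z\|/\eta$ for infinitely many $n$. By Euler's formula [9, Corollary III.5.5], $S_n\to e^A$ strongly. It follows that $\|\sum_{k=1}^Ne^{kA}z\|_+\le\|z\|/\eta$ for all $N$. Consequently,

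$$\sum_{k\ge0}\langle z',e^{kA}z\rangle<\infty\qquad(z\in X^+,\ z'\in(X')^+).$$

Suppose that $r(e^A)\ge1$, and choose $\lambda_0\in\sigma(e^A)$ of maximal modulus. By the Neumann series, the last sum bounds $|\langle z',R((1+1/j)\lambda_0,e^A)z\rangle|$ for all $j\in\mathbb N$. Lemma 3.2 gives $\lambda_0\in\sigma_{\rm sing}(e^A)$, a contradiction. So $r(e^A)<1$, which means $\omega(A)<0$. ∎

## 5. Variable exponent spaces

We finally ask when the first order condition suffices. Let $(\Omega,\mu)$ be $\sigma$-finite and let $p\colon\Omega\to[1,\infty)$ be bounded and measurable. The Banach lattice $L^{p(\cdot)}$ consists of all $f$ with $\varrho(f)=\int|f|^{p}\,d\mu<\infty$. Its closed unit ball is $\{\varrho\le1\}$.

**Theorem 5.1.** *If $\mu$ is non-atomic, the following assertions are equivalent.*

(i) *Every positive $C_0$-semigroup on $L^{p(\cdot)}$ whose generator satisfies* (1.1) *is uniformly exponentially stable.*

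(ii) *Every generator of a positive $C_0$-semigroup on $L^{p(\cdot)}$ satisfies $s(A)=\omega(A)$.*

(iii) *Up to a null set, $p$ takes only finitely many values.*

*The implication* (iii) ⇒ (ii) *also holds if $\mu$ has atoms.*

The equivalence of (i) and (ii) follows from Theorem 3.1 applied to the translates of $A$.

### 5.1. Finitely many exponents

The following estimate is of the type used by Weis [20]. Its proof follows the duality arguments of Montgomery-Smith [14] and Vogt [18].

**Lemma 5.2.** *Let $1\le q\le r<\infty$. Let $K(u)\colon L^r\to L^q$, $u\in[-1,1]$, be a strongly continuous family of positive operators, and let $f\colon[0,1]\to (L^r)^+$ be continuous. Then $h(t)=\int_0^1K(t-s)f(s)\,ds$ satisfies*

$$\int_0^1\|h(t)\|_q\,dt\le\Big\|\int_{-1}^1K(u)\,du\Big\|\,\sup_s\|f(s)\|_r.$$

*Proof.* Put $F=(\int_0^1f(s)^r\,ds)^{1/r}$ pointwise and $G=\int_{-1}^1K(u)F\,du$. Then $\|F\|_r\le\sup_s\|f(s)\|_r$. Let $\alpha\ge0$ lie in the unit ball of $L^{r'}(0,1)$, and extend it by zero. Hölder's inequality gives

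$$\int_0^1\alpha(t)h(t)\,dt=\int_{-1}^1K(u)\int_0^1\alpha(s+u)f(s)\,ds\,du\le G.$$

Taking the supremum over a countable norming set of such $\alpha$ yields $(\int h^r\,dt)^{1/r}\le G$ almost everywhere. Since $q\le r$, we also have $(\int h^q\,dt)^{1/q}\le G$. By Fubini's theorem, $\int\|h(t)\|_q^q\,dt\le\|G\|_q^q$, and the claim follows. ∎

The lemma controls only those parts of the semigroup that do not increase the exponent. The additional observation is that the exponent cannot increase at every step.

*Proof of* (iii) ⇒ (ii). Up to an equivalent norm, the space is $L^{p_1}\times\dots\times L^{p_m}$. Let $P_1,\dots,P_m$ be the coordinate projections and write $T(t)=e^{tA}$. If $s(A)<\omega(A)$, we may translate $A$ so that $s(A)<0<\omega(A)$. Then, for $\tau\ge1$,

$$0\le\int_{\tau-1}^{\tau+1}T(u)\,du\le R(0,A)-T(\tau+1)R(0,A)\le R(0,A).\tag{5.1}$$

For all $s_0,\dots,s_m\in[0,1]$,

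$$T(m\tau+1)=T(1-s_m)\,T(\tau+s_m-s_{m-1})\cdots T(\tau+s_1-s_0)\,T(s_0).$$

Insert $\mathrm{id}=\sum_iP_i$ into each of the $m+1$ gaps between factors, apply the result to a vector $x\ge0$, and integrate over $[0,1]^{m+1}$. We obtain $m^{m+1}$ terms, indexed by $(i_0,\dots,i_m)$ from right to left. In each term there is an index $l$ with $p_{i_l}\le p_{i_{l-1}}$.

Fix $b>\omega(A)$ and all variables except $s_{l-1}$ and $s_l$. The integrand has the form $W(s_l)K(s_l-s_{l-1})f(s_{l-1})$, where $K(u)=P_{i_l}T(\tau+u)P_{i_{l-1}}$ and $f$ is continuous and positive. Moreover,

$$\sup\|W\|\,\sup\|f\|\le Ce^{b(m-1)\tau}\|x\|$$

with $C$ independent of $\tau$. Lemma 5.2 and (5.1) now give $\|T(m\tau+1)\|\le C'e^{b(m-1)\tau}$. Hence $m\,\omega(A)\le(m-1)b$. Letting $b\downarrow\omega(A)$ gives $\omega(A)\le0$, a contradiction. ∎

### 5.2. Infinitely many exponents

Our counterexample consists of blocks of growing length, in the spirit of Zabczyk's example [21].

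*Proof of* (ii) ⇒ (iii). Assume that the essential range of $p$ is infinite. For each $k\in\mathbb N$, choose numbers $q_{k,0}<\dots<q_{k,k}$ in it.

*Step 1: convolution estimates.* Let $1\le q\le r<\infty$ and $\gamma=1/q-1/r$. By Young's inequality, convolution with a probability vector $h$ on $\mathbb Z$ has norm at most $\|h\|_\infty^\gamma$ from $\ell^q$ to $\ell^r$.

Let $U$ be the right shift on $\mathbb Z$. The operator $V(t)=e^{t(U-1)}$ is convolution with the Poisson distribution $\pi_t$, and $\|\pi_t\|_\infty\le t^{-1/2}$. We claim that

$$\tfrac1{10}\,t^{-\gamma/2}\le\|V(t)\|_{\ell^q\to\ell^r}\le t^{-\gamma/2}\qquad(t\ge1).\tag{5.2}$$

The upper bound is immediate. For the lower bound, use $V(t)\pi_t=\pi_{2t}$ and $\|\pi_t\|_q\le t^{-(1-1/q)/2}$. By Chebyshev's inequality, $\pi_{2t}$ has mass at least $3/4$ on a set of at most $7\sqrt t$ integers. Hölder's inequality therefore gives $\|\pi_{2t}\|_r\ge\frac1{10}t^{-(1-1/r)/2}$.

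*Step 2: an example on a sequence space.* Let $E$ be the variable exponent sequence space made of the blocks $E_{k,j}=\ell^{q_{k,j}}(\mathbb Z)$, $0\le j\le k$. Thus

$$\varrho(x)=\sum_{k,j}\|x_{k,j}\|_{q_{k,j}}^{q_{k,j}}.$$

Consider operators $E_{k,j-1}\to E_{k,j}$, $1\le j\le k$, each of norm at most $\theta$. Together with zero on the blocks $E_{k,k}$, they define an operator on $E$ of norm at most $\theta$. This follows from $y^{q_{k,j}}\le y^{q_{k,j-1}}$ for $0\le y\le1$.

Put $\gamma_{k,j}=1/q_{k,j-1}-1/q_{k,j}>0$. Choose $\kappa_k\ge1$ such that $\kappa_k^{-\gamma_{k,j}/2}\le\frac12$ for $j=1,\dots,k$. Letting $V(\kappa_kt)$ act on every block $E_{k,j}$ defines a positive contraction semigroup on $E$. It is strongly continuous because the finitely supported sequences are dense. Denote its generator by $A_0$.

Let $B$ map $E_{k,j-1}$ to $E_{k,j}$ by $\kappa_k^{\gamma_{k,j}/2}V(\kappa_k)$, and let it vanish on $E_{k,k}$. Then $B$ is positive and commutes with $e^{tA_0}$. By (5.2), $\|B\|\le1$. Hence

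$$A=A_0-1+\tfrac32B$$

generates the positive semigroup $e^{tA}=e^{-t}e^{3tB/2}e^{tA_0}$.

On $E_{k,j}$, the operator $R(1,A_0)$ is convolution with a geometric distribution whose largest entry is $1/(1+\kappa_k)$. So the blocks of $R(1,A_0)B$ have norm at most $\kappa_k^{\gamma_{k,j}/2}\kappa_k^{-\gamma_{k,j}}\le\frac12$. It follows that $0\in\rho(A)$ and

$$R(0,A)=\sum_{n\ge0}\big(\tfrac32R(1,A_0)B\big)^nR(1,A_0)\ge0.$$

Theorem 3.1 gives $s(A)<0$.

On the other hand, put $\gamma=1/q_{k,0}-1/q_{k,k}<1$. The component of $e^{kA}$ from $E_{k,0}$ to $E_{k,k}$ is

$$e^{-k}\frac{(3k/2)^k}{k!}\,\kappa_k^{\gamma/2}\,V(2k\kappa_k).$$

By (5.2) and $k!\le e\sqrt k\,(k/e)^k$, its norm is at least $(3/2)^k/(40k)$. Hence $\omega(A)\ge\log\frac32>0$.

*Step 3: embedding $E$ into $L^{p(\cdot)}$.* Enumerate the coordinates of $E$ by $n\in\mathbb N$, with exponents $q_n$. Since $\mu$ is non-atomic, there are sets $W_n\subseteq\{|p-q_n|\le\frac1{2n}\}$ of finite positive measure with $\mu(W_{n+1})\le\mu(W_n)/3$. The sets $\Omega_n=W_n\setminus\bigcup_{l>n}W_l$ are disjoint and have measures $\mu_n>0$. Define positive maps

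$$Jx=\sum_nx_n\,\mu_n^{-1/p}\,\mathbf 1_{\Omega_n},\qquad(Qf)_n=\frac1{\mu_n}\int_{\Omega_n}\mu_n^{1/p}f\,d\mu.$$

Then $QJ=\mathrm{id}$. To prove boundedness, let $a,b\ge1$ with $|a-b|\le1/n$. By distinguishing $y\le2^{-n}$ from $y>2^{-n}$, we see that

$$y^a\le2^{-n}+2y^b\qquad\text{if }0\le y\le1,\ \text{ or if }y\ge0\text{ and }a\le b.$$

For $\varrho(x)\le1$ this gives $\varrho(Jx)\le3$. For $\varrho(f)\le1$, put $a_n=\max\{1,q_n-\frac1{2n}\}$. Jensen's inequality and the same estimate give

$$|(Qf)_n|^{a_n}\le2^{-n}+2\int_{\Omega_n}|f|^p\,d\mu.$$

Thus $\sum_n|(Qf)_n|^{a_n}\le3$. Since $1\le a_n\le q_n$, we obtain $\varrho(Qf/3)\le1$. Hence $J$ and $Q$ are bounded.

*Step 4: a positive extension.* Let $N(t)$ act on each block $E_{k,j}$ as multiplication by $e^{-(1+\kappa_k)t}$. Then $e^{tA}\ge e^{-t}e^{tA_0}\ge N(t)$.

Let $M(t)$ be the multiplication semigroup on $L^{p(\cdot)}$ that has the corresponding factor on each $\Omega_n$ and the factor $e^{-t}$ elsewhere. It is strongly continuous, $\|M(t)\|\le e^{-t}$, $M(t)J=JN(t)$ and $QM(t)=N(t)Q$. Therefore

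$$\widetilde T(t)=Je^{tA}Q+M(t)(1-JQ)=M(t)+J\big(e^{tA}-N(t)\big)Q$$

is a positive $C_0$-semigroup. It is the direct sum of a copy of $(e^{tA})$ on $JE$ and the restriction of $M$ to $\ker Q$. Its generator $\widetilde A$ thus satisfies

$$s(\widetilde A)\le\max\{s(A),-1\}<0<\omega(A)\le\omega(\widetilde A).$$

So (ii) fails. ∎
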